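\documentclass[12pt, leqno]{amsart}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[Multinorm equations with a cyclic factor]{A short proof of the solvability criterion for multinorm equations with a cyclic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

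\begin{abstract}
Let $L$ be an \'etale algebra over a global field $k$, having a cyclic extension of $k$ among its factors. Bayer-Fluckiger, Lee and Parimala proved that an element of $k^\times$ which is everywhere locally a norm from $L$ is a global norm exactly when an explicit character of an explicit finite abelian group vanishes. We give a short proof of this theorem. The Brauer--Hasse--Noether theorem turns the norm equation into a system of linear equations in $\Q/\Z$, and the criterion says that this system is consistent. The argument treats all degrees and all characteristics at once. It also shows that every character of the group occurs.

\medskip
\noindent {\em Keywords:} multinorm equations, Hasse principle, cyclic algebras, Brauer--Manin obstruction.

\medskip
\noindent {\em MSC 2020:} 11G35, 11R37, 14G12.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

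Let $k$ be a global field, $L$ a finite product of finite separable extensions of $k$, and $c \in k^\times$. Consider the {\it multinorm equation}
\begin{equation}\label{norm}
N_{L/k}(t) = c.
\end{equation}
When $L$ is a cyclic field extension, Hasse's norm theorem says that \eqref{norm} is solvable over $k$ as soon as it is solvable over every completion of $k$. For algebras with several factors, sufficient conditions for this Hasse principle were given by H\"urlimann \cite{H}, Pollio and Rapinchuk \cite{PoR}, and Demarche and Wei \cite{DW}, among others. The principle can fail, as in the following example of Serre and Tate (\cite{CF}, Exercise 5).

\medskip
\noindent
{\bf Example.} Let $k = \Q$ and $L = \Q(\sqrt{13}) \times \Q(\sqrt{17}) \times \Q(\sqrt{221})$. Then \eqref{norm} is everywhere locally solvable for every $c$. It is solvable over $\Q$ if and only if the Hilbert symbols $(13,c)_v$, taken over the places $v$ that split in $\Q(\sqrt{17})$, have product $1$. This fails for $c=5$.

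\medskip
Bayer-Fluckiger, Lee and Parimala \cite{BLP} found a criterion of this kind for every algebra $L = K \times K_1 \times \dots \times K_m$ with $K/k$ {\it cyclic}, the extensions $K_i/k$ being arbitrary. They define a finite abelian group $\sha(L)$ in terms of the splitting of places. To each $c$ for which \eqref{norm} is everywhere locally solvable they attach a homomorphism $\alpha_c : \sha(L) \to \Q/\Z$. Their main result is as follows (\cite{BLP}, Theorem 7.1 and its corollary); here $I_L$ denotes the id\`ele group of $L$.

\begin{theo*}
Equation \eqref{norm} is solvable over $k$ if and only if it is everywhere locally solvable and $\alpha_c = 0$. Moreover, $c \mapsto \alpha_c$ induces an isomorphism
$$(k^\times \cap N_{L/k}(I_L))/N_{L/k}(L^\times) \simeq \mathrm{Hom}(\sha(L),\Q/\Z).$$
\end{theo*}

We know of two earlier proofs of the criterion. The one in \cite{BLP} reduces to the case $[K:k] = p^e$ and argues by induction on $e$. At each step the local solutions are corrected by a second induction, on partitions of the set of factors. The conclusion relies on an extension of H\"urlimann's theorem, obtained from an auxiliary torus and Poitou--Tate duality. The second proof, due to Bayer-Fluckiger and Lee \cite{BL}, assumes that the characteristic is not $p$. Building on \cite{BLP} and \cite{BP}, it determines the unramified Brauer group of the variety \eqref{norm} and identifies $\alpha_c$ with the Brauer--Manin pairing. It then applies the theorem, due to Sansuc \cite{San} for number fields, that the Brauer--Manin obstruction is the only one for torsors under tori. For further work on the obstruction group, see Lee \cite{Lee}, Macedo \cite{M}, and Liang, Oki and Yu \cite{LOY}.

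\medskip
The proof given here has two steps. First, we take one unknown for each place of each field $K_i$, namely the local invariant of a cyclic algebra over $K_i$. By the Brauer--Hasse--Noether theorem, \eqref{norm} is equivalent to a linear system in these unknowns (Lemma \ref{global}). Second, a linear system is solvable when every linear relation between its left-hand sides also holds between its right-hand sides. Here the relations are given by the elements of $\sha(L)$, and evaluating them on the right-hand sides gives $\alpha_c$.

\medskip
The only arithmetic input is the classical description of cyclic algebras over local and global fields (Theorem \ref{cft}), on which \cite{BLP} also relies. We need no induction, no reduction to prime power degree, no tori and no Poitou--Tate duality. H\"urlimann's theorem becomes a special case of the result.

\medskip
Several ingredients come from \cite{BLP}. Besides the definitions, these are the idea of making the invariants of each factor sum to zero (Lemma 6.5 there) and the identity of our Proposition \ref{formula} (proof of Proposition 6.6 there). The congruences by which we define $\sha(L)$ appear, in prime power degree, in the proof of \cite{BLP}, Theorem 5.3; their cohomological form is taken as a definition in \cite{LOY}, Section 4. Testing membership in a subgroup by characters is a standard device in the subject, used for instance in Harari's formal lemma \cite{Ha}. The simplification comes from prescribing invariants over the fields $K_i$ instead of over $k$, and from applying this device to the whole system at once.

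\medskip
Section \ref{basic} collects the classical facts. Sections \ref{group} and \ref{map} introduce $\sha(L)$ and $\alpha_c$, and the theorem is proved in Section \ref{main}. In Section \ref{comparison} we check that our group and map are those of \cite{BLP}, where they are defined one prime at a time. Section \ref{products} illustrates the result with products of cyclic extensions of prime degree.

\section{Notation and basic facts}\label{basic}

\subsection{Characters}

For an integer $f \ge 1$, set $C_f = \frac{1}{f}\Z/\Z \subset \Q/\Z$; this is a $\Z/f\Z$-module. A {\it character} of an abelian group $V$ is an element of $V^* = \mathrm{Hom}(V,\Q/\Z)$. The characters of $C_f$ are the multiplications by integers, and multiplication by $n$ is zero on $C_f$ if and only if $f$ divides $n$. A character of a direct sum is an arbitrary family of characters of the summands.

\begin{lemma}\label{duality}
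Let $W$ be a subgroup of an abelian group $V$. Every character of $W$ extends to $V$. An element $z \in V$ lies in $W$ if and only if every character of $V$ that vanishes on $W$ vanishes at $z$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Q/\Z$ is divisible. If $z \notin W$, take a nonzero character of the cyclic subgroup of $V/W$ generated by $z$, and extend it to $V/W$.
\end{proof}

\subsection{Cyclic algebras}

Throughout, $k$ is a global field and $K/k$ is a cyclic extension of degree $d$. Fix a generator $g$ of $\Gal(K/k)$. Let $\chi \in H^1(k,\Q/\Z)$ be the character that factors through $\Gal(K/k)$ and sends $g$ to $1/d$.

For any field $F \supset k$, the algebra $K \otimes_k F$ is a product of copies of a cyclic extension $KF$ of $F$. Its degree $d_F = [KF:F]$ is the order of the restriction $\chi_F$ of $\chi$ to $F$. For $x \in F^\times$, we have the class of the cyclic algebra
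$$(K,x)_F = \partial \chi_F \cup x \in \Br(F),$$
where $\partial : H^1(F,\Q/\Z) \to H^2(F,\Z)$ is the connecting map.

Let $F$ be a finite separable extension of $k$, possibly $k$ itself, and let $\Omega_F$ be its set of places. For $w \in \Omega_F$ and $x \in F_w^\times$, set
$$d_w = d_{F_w}, \qquad [x]_w = \inv_w (K,x)_{F_w} \in \Q/\Z.$$
If $w$ lies above $v \in \Omega_k$, then $d_w$ divides both $d_F$ and $d_v$, and these divide $d$.

\begin{theo}[Class field theory]\label{cft}
Let $F/k$ be a finite separable extension, and let $w \in \Omega_F$ lie above $v \in \Omega_k$.

\smallskip
{\rm (i)} The map $x \mapsto [x]_w$ is a homomorphism of $F_w^\times$ onto $C_{d_w}$. Its kernel is the group of norms from $(K \otimes_k F_w)^\times$.

\smallskip
{\rm (ii)} For all $x \in F_w^\times$ we have $[N_{F_w/k_v}(x)]_v = [x]_w$.

\smallskip
{\rm (iii)} The following sequence is exact:
$$(K \otimes_k F)^\times \xrightarrow{\ N\ } F^\times \xrightarrow{\ x \mapsto ([x]_w)\ } \bigoplus_{w \in \Omega_F} C_{d_w} \xrightarrow{\ \sum\ } C_{d_F} \longrightarrow 0.$$
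\end{theo}

These facts are classical in every characteristic. We recall how to read them off from the usual statements. Over any field $F \supset k$, the map $x \mapsto (K,x)_F$ identifies $F^\times/N_{KF/F}((KF)^\times)$ with the kernel of $\Br(F) \to \Br(KF)$ (\cite{GS}, Section 4.7). For a finite separable extension of local fields, restriction multiplies the invariant by the degree, and corestriction preserves it (\cite{Se}, Chapter XIII, \S 3 and Chapter XI, \S 2; the archimedean case is immediate). This gives (i), and also (ii) by the projection formula (\cite{GS}, Proposition 3.4.10).

The Brauer--Hasse--Noether theorem (\cite{NSW}, Theorem 8.1.17) is the exactness of
$$0 \to \Br(F) \to \bigoplus_{w \in \Omega_F} \Br(F_w) \xrightarrow{\ \sum \inv_w\ } \Q/\Z \to 0.$$
Applied to $KF$, it shows that a class of $\Br(F)$ is split by $KF$ if and only if its invariant at each $w$ lies in $C_{d_w}$. Applied to $F$, it then gives the exactness of (iii) at $F^\times$ and at the direct sum. The sum map in (iii) is onto because $d_w = d_F$ for some $w$, by Chebotarev's theorem.

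\subsection{The multinorm equation}

Let $\cI = \{1,\dots,m\}$, and let $K_i$, for $i \in \cI$, be finite separable extensions of $k$. Set
$$K' = \prod_{i \in \cI} K_i, \qquad L = K \times K', \qquad d_i = d_{K_i}, \qquad \Omega_i = \Omega_{K_i}.$$
Let $\Omega'$ be the disjoint union of the sets $\Omega_i$. From now on $v$ denotes a place of $k$ and $w$ an element of $\Omega'$; we write $w|v$ if $w$ lies above $v$. For $w \in \Omega_i$ with $w|v$, let $N_w$ be the norm from the completion $K_{i,w}$ to $k_v$.

For $c \in k^\times$, let $X_c$ be the affine $k$-variety given by \eqref{norm}. A point of $X_c(k_v)$ consists of an element $x_0^v \in (K \otimes_k k_v)^\times$ and elements $x_w \in K_{i,w}^\times$, one for each $w|v$, such that
$$N_{K \otimes k_v/k_v}(x_0^v) \prod_{w|v} N_w(x_w) = c.$$

\section{The group $\sha(K,K')$}\label{group}

Set $A = \bigoplus_{i \in \cI} \Z/d_i\Z$. We say that a family of integers $n = (n_v)_{v \in \Omega_k}$ is {\it adapted} to $a = (a_i) \in A$ if
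\begin{equation}\label{adapted}
n_v \equiv a_i \pmod{d_w} \qquad \text{whenever $w \in \Omega_i$ and $w|v$.}
\end{equation}
This makes sense because $d_w$ divides $d_i$. Infinitely many of the $n_v$ may be nonzero.

Let $G$ be the set of $a \in A$ that admit an adapted family. It is a subgroup, since the conditions \eqref{adapted} are linear. The constant family $n_v = 1$ is adapted to $(1,\dots,1)$, so $G$ contains the subgroup $D$ generated by this element. Set
$$\sha(K,K') = G/D.$$
We also write $\sha(L)$ for this group. Corollary \ref{idele} shows that, up to isomorphism, it does not depend on which cyclic factor is called $K$.

\section{The Brauer--Manin map}\label{map}

\subsection{Local points}

Let $c \in k^\times$.

\begin{lemma}\label{local}
Let $v \in \Omega_k$, and let $b_w \in C_{d_w}$ for each $w|v$. There is a point of $X_c(k_v)$ with $[x_w]_w = b_w$ for all $w|v$ if and only if $\sum_{w|v} b_w = [c]_v$.
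\end{lemma}

\begin{proof}
By Theorem \ref{cft} (i) there exist $x_w$ with $[x_w]_w = b_w$. For any such choice, the element $u = c/\prod_{w|v} N_w(x_w)$ satisfies $[u]_v = [c]_v - \sum_{w|v} b_w$, by (ii). By (i), this is zero if and only if $u$ is a norm from $K \otimes_k k_v$.
\end{proof}

For $x \in \prod_v X_c(k_v)$, set
\begin{equation}\label{biv}
b_i^v(x) = \Big[\prod_{w \in \Omega_i,\, w|v} N_w(x_w)\Big]_v = \sum_{w \in \Omega_i,\, w|v} [x_w]_w \ \in C_{d_i}.
\end{equation}
Following \cite{BLP}, we call $x$ a {\it local point} if only finitely many $b_i^v(x)$ are nonzero. If every $X_c(k_v)$ is nonempty, then local points exist. Indeed $[c]_v = 0$ for almost all $v$, and at these places Lemma \ref{local} applies with all $b_w = 0$.

\subsection{The map $\alpha_c$}

Assume that $X_c(k_v) \neq \emptyset$ for all $v$, and choose a local point $x$. For $a \in G$, set
$$\alpha_c(a) = \sum_{v \in \Omega_k} \sum_{i \in \cI} a_i\, b_i^v(x) \in \Q/\Z.$$
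This is a character of $G$.

\begin{prop}\label{formula}
If $n$ is adapted to $a$, then
$$\alpha_c(a) = \sum_{v \in \Omega_k} n_v [c]_v.$$
In particular, $\alpha_c$ does not depend on $x$, and it vanishes on $D$.
\end{prop}

\begin{proof}
Fix $v$. If $w \in \Omega_i$ lies above $v$, then $a_i[x_w]_w = n_v[x_w]_w$ by \eqref{adapted}. Summing over all $w|v$ and using Lemma \ref{local}, we get $\sum_i a_i b_i^v(x) = n_v [c]_v$. Summing over $v$ gives the formula. For $a = (1,\dots,1)$ it yields $\alpha_c(a) = \sum_v [c]_v$, which is zero by Theorem \ref{cft} (iii).
\end{proof}

The resulting homomorphism $\alpha_c : \sha(K,K') \to \Q/\Z$ is the {\it Brauer--Manin map} of $X_c$.

\section{Necessary and sufficient condition}\label{main}

\begin{theo}\label{maintheo}
Let $c \in k^\times$. Then $X_c(k) \neq \emptyset$ if and only if $X_c(k_v) \neq \emptyset$ for all $v \in \Omega_k$ and $\alpha_c = 0$.
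\end{theo}

We first replace the norm equation by a linear system. Set
$$B = \bigoplus_{w \in \Omega'} C_{d_w}.$$
The coordinates of an element $b \in B$ can be summed by place of $k$ or by factor of $K'$:
$$\sigma_v(b) = \sum_{w|v} b_w \in C_{d_v}, \qquad \tau_i(b) = \sum_{w \in \Omega_i} b_w \in C_{d_i}.$$

\begin{lemma}\label{global}
We have $X_c(k) \neq \emptyset$ if and only if there exists $b \in B$ such that
\begin{equation}\label{system}
\sigma_v(b) = [c]_v \ \text{ for all } v \in \Omega_k, \qquad \tau_i(b) = 0 \ \text{ for all } i \in \cI.
\end{equation}
\end{lemma}

\begin{proof}
For $y = (y_i) \in K'^\times$, define $b(y) \in B$ by $b(y)_w = [y_i]_w$ for $w \in \Omega_i$. By Theorem \ref{cft} (iii) for the fields $K_i$, the elements $b(y)$ are exactly the solutions of the equations $\tau_i(b) = 0$. A global norm is the product of the local norms above $v$, so Theorem \ref{cft} (ii) gives $\sigma_v(b(y)) = [N_{K'/k}(y)]_v$.

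Hence \eqref{system} is solvable if and only if there exists $y \in K'^\times$ such that $[c/N_{K'/k}(y)]_v = 0$ for all $v$. By Theorem \ref{cft} (iii) for the field $k$, this condition on $y$ means that $c/N_{K'/k}(y) \in N_{K/k}(K^\times)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
Both conditions imply that $X_c(k_v) \neq \emptyset$ for all $v$, so we assume this. Consider the homomorphism
$$\Phi = (\sigma,\tau) : B \longrightarrow V = \bigoplus_{v \in \Omega_k} C_{d_v} \oplus \bigoplus_{i \in \cI} C_{d_i}$$
and the element $z = (([c]_v)_v, 0)$ of $V$. By Lemma \ref{global}, we have $X_c(k) \neq \emptyset$ if and only if $z \in \Phi(B)$.

The characters of $V$ are the maps
$$\psi_{n,a}(s,t) = \sum_{v \in \Omega_k} n_v s_v - \sum_{i \in \cI} a_i t_i,$$
where $n$ is a family of integers and $a \in A$. If $w \in \Omega_i$ lies above $v$, then $\psi_{n,a} \circ \Phi$ is multiplication by $n_v - a_i$ on the summand $C_{d_w}$ of $B$. Therefore $\psi_{n,a}$ vanishes on $\Phi(B)$ if and only if $n$ is adapted to $a$. In that case $a \in G$, and Proposition \ref{formula} gives
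$$\psi_{n,a}(z) = \sum_{v \in \Omega_k} n_v [c]_v = \alpha_c(a).$$
Every $a \in G$ occurs in this way. By Lemma \ref{duality}, we conclude that $z \in \Phi(B)$ if and only if $\alpha_c = 0$.
\end{proof}

\begin{coro}\label{idele}
The map $c \mapsto \alpha_c$ induces an isomorphism
$$(k^\times \cap N_{L/k}(I_L))/N_{L/k}(L^\times) \longrightarrow \sha(L)^*.$$
In particular, the Hasse principle holds for \eqref{norm} for all $c \in k^\times$ if and only if $\sha(L) = 0$.
\end{coro}

\begin{proof}
Let $c \in k^\times$. At almost all $v$, the element $c$ is a unit and $K/k$ is unramified, so $c$ is the norm of an integral unit of $K \otimes_k k_v$. Hence $c \in N_{L/k}(I_L)$ if and only if $X_c(k_v) \neq \emptyset$ for all $v$. On the group of such $c$, the map $c \mapsto \alpha_c$ is a homomorphism by Proposition \ref{formula}, and its kernel is $N_{L/k}(L^\times)$ by Theorem \ref{maintheo}.

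To prove surjectivity, let $\varphi$ be a character of $G$ vanishing on $D$, and extend it to $A$. Then $\varphi(a) = \sum_i a_i t_i$ for some $t_i \in C_{d_i}$ with $\sum_i t_i = 0$. By Theorem \ref{cft} (iii) for the fields $K_i$, there exists $b \in B$ with $\tau_i(b) = t_i$ for all $i$. We have $\sum_v \sigma_v(b) = \sum_i t_i = 0$, so the same statement for $k$ provides $c \in k^\times$ with $[c]_v = \sigma_v(b)$ for all $v$. By Lemma \ref{local}, the variety $X_c$ has a local point $x$ with $[x_w]_w = b_w$ for all $w$. Computing with this point, we get $\alpha_c(a) = \sum_i a_i \tau_i(b) = \varphi(a)$ for all $a \in G$.
\end{proof}

\begin{remark}
By Hilbert's Theorem 90, the quotient in Corollary \ref{idele} is the Tate--Shafarevich group $\sha^1(k,T_{L/k})$ of the norm one torus of $L$. We thus also obtain the isomorphism $\sha^1(k,T_{L/k}) \simeq \sha(L)^*$ of \cite{BLP}, Section 5. If $m = 1$, then $D = A$ and $\sha(L) = 0$. This is H\"urlimann's theorem (\cite{H}, Proposition 3.3), in the general form of \cite{BLP}, Proposition 4.1.
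\end{remark}

\section{Comparison with the original definitions}\label{comparison}

We now check that Theorem \ref{maintheo} and Corollary \ref{idele} concern the same group and the same map as \cite{BLP}. This only requires unwinding the definitions.

\subsection{The prime power degree case}

Suppose that $d$ is a power of a prime $p$. Write $d_i = p^{e_i}$, and number the factors so that $e_1$ is the largest exponent. The notation of \cite{BLP}, 5.1 is as follows. For $a \in A$ and $n \in \Z/p^{e_1}\Z$, let $\delta(n,a_i)$ be the largest integer $\delta \le e_i$ with $n \equiv a_i \pmod{p^\delta}$, and let $I_n(a)$ be the set of $i$ with $\delta(n,a_i) = e_i$. Let $\Sigma_i^\delta$ be the set of $v$ such that $d_w \le p^\delta$ for all $w \in \Omega_i$ above $v$. Set
$$\Omega(I_n(a)) = \bigcap_{i \notin I_n(a)} \Sigma_i^{\delta(n,a_i)},$$
an empty intersection being $\Omega_k$. The group of \cite{BLP} is the quotient by $D$ of the set of $a \in A$ such that $\bigcup_n \Omega(I_n(a)) = \Omega_k$.

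Since $\Sigma_i^{e_i} = \Omega_k$, the intersection may be taken over all $i \in \cI$. For $w \in \Omega_i$, the integer $d_w$ divides $p^{e_i}$, so $d_w \le p^{\delta(n,a_i)}$ if and only if $n \equiv a_i \pmod{d_w}$. Thus $v \in \Omega(I_n(a))$ if and only if \eqref{adapted} holds at $v$ with $n_v = n$. The sets $\Omega(I_n(a))$ therefore cover $\Omega_k$ if and only if $a \in G$, and the two groups are equal. The invariants \eqref{biv} and the formula defining $\alpha_c$ are those of \cite{BLP}, 6.1 and 6.2, so the two maps are equal as well.

\subsection{The general case}

Let $p$ run over the primes dividing $d$. Write $f(p)$ for the largest power of $p$ dividing an integer $f$, set $r_p = d/d(p)$, and let $K(p)$ be the subfield of $K$ of degree $d(p)$ over $k$. If $X_c$ has points everywhere locally, then so has the corresponding variety for $K(p) \times K'$, by transitivity of the norm; let $\alpha_c(p)$ be its Brauer--Manin map. In \cite{BLP}, 5.3 and 6.3, the group and the map are defined to be
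$$\bigoplus_p \sha(K(p),K') \qquad \text{and} \qquad \bigoplus_p \alpha_c(p).$$

We take the restriction of $g$ as generator of $\Gal(K(p)/k)$; another choice would only multiply $\alpha_c(p)$ by an integer prime to $p$. The character attached to $K(p)$ is then $r_p\chi$. Hence passing from $K$ to $K(p)$ replaces $d_i$, $d_w$ and $[c]_v$ by $d_i(p)$, $d_w(p)$ and $r_p[c]_v$.

\begin{prop}
The map $(a^{(p)})_p \mapsto \sum_p r_p a^{(p)}$ induces an isomorphism $\bigoplus_p \sha(K(p),K') \to \sha(K,K')$, under which $\bigoplus_p \alpha_c(p)$ corresponds to $\alpha_c$.
\end{prop}

\begin{proof}
For each divisor $f$ of $d$, the map
$$\bigoplus_p \Z/f(p)\Z \longrightarrow \Z/f\Z, \qquad (u_p) \mapsto \sum_p r_p u_p,$$
is an isomorphism by the Chinese remainder theorem. These maps commute with reduction modulo divisors of $f$. Apply them with $f = d$, $d_i$ and $d_w$, noting that $n_v$ matters only modulo $d$. We find that $n = \sum_p r_p n^{(p)}$ is adapted to $a = \sum_p r_p a^{(p)}$ if and only if each $n^{(p)}$ is adapted to $a^{(p)}$ with respect to $K(p)$. So the groups $G$ correspond. The subgroups $D$ correspond too, because $D$ is the image of the reduction map $\Z/d\Z \to A$. Finally, Proposition \ref{formula} gives
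\[
\alpha_c(a) = \sum_v n_v [c]_v = \sum_p \sum_v n_v^{(p)} r_p [c]_v = \sum_p \alpha_c(p)(a^{(p)}). \qedhere
\]
\end{proof}

\section{Products of cyclic extensions}\label{products}

This section is not needed for the main theorem. To illustrate the congruences \eqref{adapted}, we recover the computation of $\sha(L)$ for cyclic factors of prime degree (\cite{BLP}, Theorem 8.3 and Proposition 8.5). The description of $G$ by pairs of factors used in the proof is due to Bayer-Fluckiger and Lee \cite{BL}.

\begin{prop}\label{prime}
Let $p$ be a prime, let $L$ be a product of $r \ge 3$ distinct cyclic extensions of $k$ of degree $p$, and let $F$ be their compositum. If $[F:k] = p^2$ and all local degrees of $F/k$ are at most $p$, then $\sha(L) \simeq (\Z/p\Z)^{r-2}$. Otherwise $\sha(L) = 0$. In particular, $\sha(L) = 0$ if $r \ge p+2$.
\end{prop}

\begin{proof}
Here $m = r-1$ and $d_i = p$ for all $i$. Join two distinct indices $i,j \in \cI$ by an edge if some $w \in \Omega_i$ and $w' \in \Omega_j$ lie above the same place of $k$ and satisfy $d_w = d_{w'} = p$. By \eqref{adapted}, the group $G$ consists of the $a \in (\Z/p\Z)^m$ that are constant on each connected component of this graph.

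If $KK_i \neq KK_j$, then $KK_iK_j$ has degree $p^3$ over $k$. Chebotarev's theorem gives a place that splits in $K_i$ and $K_j$ and is inert in $K$, so $i$ and $j$ are joined. If $[F:k] > p^2$, the fields $KK_i$ are not all equal; hence the graph is connected and $G = D$.

Suppose that $[F:k] = p^2$. For $w \in \Omega_i$ above $v$, we have $d_w = p$ if and only if the decomposition group of $v$ in $F/k$ contains $\Gal(F/K_i)$. Any two of the subgroups $\Gal(F/K_i)$ generate $\Gal(F/k)$. So if some local degree is $p^2$, the graph is complete and $G = D$. Otherwise it has no edges and $G = A$. The last assertion holds because $(\Z/p\Z)^2$ has only $p+1$ subgroups of order $p$.
\end{proof}

\begin{example}
Let $k = \Q$, $K = \Q(\sqrt{13})$, $K_1 = \Q(\sqrt{17})$ and $K_2 = \Q(\sqrt{221})$. Only $13$ and $17$ ramify in the compositum, and each is a square modulo the other. Hence all local degrees are at most $2$, every place splits in one of the three fields, and every $X_c$ has points everywhere locally. By the proof of Proposition \ref{prime}, the group $\sha(L)$ has order $2$ and is generated by the class of $a = (1,0)$.

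Set $n_v = 1$ if $v$ splits in $K_1$, and $n_v = 0$ otherwise. If $w \in \Omega_i$ lies above $v$ and $d_w = 2$, then $K_i$ is the only one of the three fields in which $v$ splits. Thus $n$ is adapted to $a$. Theorem \ref{maintheo} and Proposition \ref{formula} now give the criterion stated in the introduction. For $c = 5$, the symbol $(13,5)_v$ equals $-1$ exactly at $v = 5$ and $v = 13$, and of these only $13$ splits in $K_1$. Therefore $\alpha_5(a) = \frac12$, and $5$ is not a norm from $L$.
\end{example}

\end{document}
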